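\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\fdd}{\to_{f.d.d.}}
\newcommand{\toJ}{\to_{\mathcal D(J_1)}}
\newcommand{\toM}{\to_{\mathcal D(M_1)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Partial sums of discrete-time trawl processes:\\ exact criteria and non-stable limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
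We study discrete-time trawl processes whose heights vary regularly with index $-\alpha$, $1<\alpha<2$. The seed process need not be infinitely divisible, monotone or associated. For seeds with asymptotically Brownian covariance, we give a necessary and sufficient condition for the standardized partial sums to tend to a standard fractional Brownian motion, and we describe all limit points at this scale. They include self-similar processes that are neither Gaussian nor stable. For a class of seeds containing every integer-valued seed with second moment $O(u)$, we give necessary and sufficient conditions for an $\alpha$-stable L\'evy limit, both for finite-dimensional distributions and in the $M_1$-topology, and show that $J_1$-convergence fails. This settles the functional convergence problem left open by Doukhan, Jakubowski, Lopes and Surgailis.
\end{abstract}

\noindent{\it Keywords:} trawl process, long memory, Lindeberg condition, fractional Brownian motion, stable L\'evy process, Skorohod topologies.\\
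{\it AMS Classification:} 60F17, 60G18, 60G22, 60G52.

\section{Introduction}

This paper is concerned with stationary sequences of the form
\begin{equation}\label{model}
X_k=\sum_{j=0}^\infty\gamma_{k-j}(a_j),\qquad k\in\Z,
\end{equation}
built from i.i.d.\ copies $\gamma_k$ of a \emph{seed process} $\gamma=\{\gamma(u),u\ge0\}$ and from deterministic heights $a_j\to0$, the \emph{trawl}. The model is due to Doukhan, Jakubowski, Lopes and Surgailis \cite{DJLS}. For a L\'evy seed it is the discrete version of the trawl processes of Barndorff-Nielsen et al.\ \cite{BLSV}. If $a_j\sim c_0j^{-\alpha}$ with $1<\alpha<2$ and
\begin{equation}\label{brown}
\Cov(\gamma(u),\gamma(v))=(u\wedge v)(1+o(1)),\qquad u,v\to0,
\end{equation}
then the centered partial sums $S_n$ have variance of order $n^{2H}$, where $H=(3-\alpha)/2$.

The covariance does not determine the limit of $S_n$. In \cite{DJLS} a fractional Brownian limit is obtained for centered seeds with $\E|\gamma(u)|^{2+\delta}=O(u^{1+\delta/2})$, and an $\alpha$-stable L\'evy limit for certain counting seeds. The second result is extended to the $M_1$-topology when the jump times are associated, and is otherwise stated for finite-dimensional distributions, its functional form being left open. Later limit theorems treat L\'evy-driven models. Talarczyk and Treszczotko \cite{TT} and Pakkanen et al.\ \cite{PPSV} found stable limits with dependent increments. Grahovac and Miki\'c \cite{GM} recently proved finite-dimensional limit theorems for mixed moving averages with nonnegative kernels. These works give sufficient conditions, and their long-time limits are Gaussian or stable.

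Our question is exactly which seeds produce which limit. Write $W(n)=\gamma(a_n)-\E\gamma(a_n)$. Assuming only \eqref{brown} and regular variation of the trawl, we prove that $S_{[nt]}/\sqrt{\Var S_n}$ tends to a standard fractional Brownian motion \emph{if and only if}
\begin{equation}\label{lind0}
\E\big[W(n)^2;\ |W(n)|>\epsilon\sqrt{na_n}\,\big]=o(a_n)\qquad\text{for every }\epsilon>0
\end{equation}
(Theorem \ref{thG}). At height $u=a_n$ the threshold is of order $u^{(\alpha-1)/(2\alpha)}$, far above the standard deviation $u^{1/2}$ that governs the condition in \cite{DJLS}. We also describe every limit point when \eqref{lind0} fails. This rests on Theorem \ref{thT}, which transfers any limit theorem for sums of independent seeds to the trawl process and allows infinite variance. The Gaussian and stable alternatives turn out not to be exhaustive. Seeds with a single jump and covariance exactly $u\wedge v$ can lead to fractional Brownian motion, to a stable L\'evy process of any index in $(1/H,2)$, or to a non-Gaussian self-similar process with all moments finite (Examples \ref{exCrit} and \ref{exIdx}).

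For L\'evy limits, Theorem \ref{thS} gives a necessary and sufficient condition for finite-dimensional convergence, and Theorem \ref{thM} gives one for $M_1$-convergence. Theorem \ref{thJ} applies them to seeds with jumps of arbitrary size and sign. In particular, the stable limit theorem of \cite{DJLS} always holds in $M_1$, without association, and never holds in $J_1$. For other seeds satisfying \eqref{brown}, the $M_1$-convergence can fail (Example \ref{exFail}).

Related results are known for shot noise. Kl\"uppelberg et al.\ \cite{KMS} characterize stable limits of Poisson shot noise, and Iksanov et al.\ \cite{IMM} use Lindeberg-type conditions on the response process. Leipus et al.\ \cite{LPS} give sufficient conditions on a general pulse for Gaussian and stable limits of aggregated inputs. Intermediate Poisson limits appear there and in \cite{KT} when the number of sources grows with time; ours arises from one fixed stationary sequence. For $M_1$-convergence see \cite{AT,RvdB,LR}. Our criterion is modeled on the condition of asymptotically monotone excursions used by Melbourne and Zweim\"uller \cite{MZ} for dynamical systems.

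\section{Discrete-time trawl process}

\subsection{Existence and moment bounds}

We write $\RV(\rho)$ for the class of positive sequences that vary regularly with index $\rho$, and use Karamata's theorem and Potter's bounds \cite[\S1.5]{BGT} freely. Real subscripts and real lags are rounded down. The letter $C$ denotes constants that may change from line to line.

Throughout, $\E|\gamma(u)|<\infty$ and $a\in\RV(-\alpha)$ with $1<\alpha<2$. Centering the seed only shifts \eqref{model} by a constant, so from now on
\begin{equation}\label{defX}
W_s(j)=\gamma_s(a_j)-\E\gamma(a_j),\qquad X_k=\sum_{j=0}^\infty W_{k-j}(j),\qquad S_n=\sum_{k=1}^nX_k .
\end{equation}
Dropping the subscript $s$ denotes a generic copy. The contribution of lag $j$ to $S_m$ is
\[
\Lambda_m(j)=\sum_{k=1}^mW_{k-j}(j),
\]
a sum of $m$ i.i.d.\ terms. Given a normalization $b\in\RV(H)$ with $0<H<1$, and $1\le p\le2$, put
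\[
\beta_n=b_n/n,\qquad \varphi_p(z)=z^2\wedge|z|^p,\qquad D_p(n)=n\,\E\varphi_p\big(W(n)/\beta_n\big).
\]
We recall the von Bahr--Esseen inequality \cite{BE}: for independent centered $\xi_i$ and $1\le p\le2$,
\begin{equation}\label{vbe}
\E\Big|\sum\xi_i\Big|^p\le2\sum\E|\xi_i|^p .
\end{equation}

\begin{lem}\label{lemPhi}
If the $\xi_i$ are independent and centered and $\Delta=\sum\E\varphi_p(\xi_i)$, then $\|\sum\xi_i\|_p\le\Delta^{1/2}+4\Delta^{1/p}$.
\end{lem}

\begin{proof}
Split $\xi_i$ into $\xi_i\ind(|\xi_i|\le1)$ and $\xi_i\ind(|\xi_i|>1)$, and center both parts. The first sum has $L^2$-norm at most $\Delta^{1/2}$. By \eqref{vbe}, the second has $p$th moment at most $2^{p+1}\Delta$.
\end{proof}

\begin{prop}\label{propB}
Assume that $\E|W(0)|^p<\infty$ and $\sup_nD_p(n)<\infty$.

(i) The series in \eqref{defX} converges a.s.\ and in $L^p$. For $L,j\ge1$ and $m\le n$,
\begin{equation}\label{far}
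\Big\|\sum_{i>L}W_{k-i}(i)\Big\|_p\le C\beta_L\sup_{i>L}D_p(i)^{1/2},\qquad
\|\Lambda_m(j)\|_p\le C\beta_j\,(1\vee n/j)^{1/p}.
\end{equation}

(ii) If $pH>1$, then $\|S_n\|_p\le Cb_n$, and for $0<\delta<1<K$,
\begin{equation}\label{trunc}
\limsup_{n\to\infty}\ \max_{m\le n}\ b_n^{-1}\Big\|S_m-\sum_{\delta n<j\le Kn}\Lambda_m(j)\Big\|_p\le C\big(\delta^{H-1/p}+K^{H-1}\big).
\end{equation}
\end{prop}

\begin{proof}
(i) For $N<i\le2N$ we have $\beta_i\le C\beta_N$, hence $\E\varphi_p(W(i)/\beta_N)\le CD_p(i)/N$. By Lemma \ref{lemPhi}, any sum of the independent terms $W_{k-i}(i)$ over a subset of this block has norm at most $C\beta_N\sup_{i>N}D_p(i)^{1/2}$. Take $N=2^rL$ and use $\sum_{r\ge0}\beta_{2^rL}\le C\beta_L$, which holds because $H<1$. This gives the first bound and $L^p$-convergence, hence a.s.\ convergence. The second bound is Lemma \ref{lemPhi} with $\Delta\le Cn/j$.

(ii) Let $1\le L\le n$ and $m\le n$. By \eqref{far}, \eqref{vbe} and $H>1/p$,
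\[
\sum_{j=0}^L\|\Lambda_m(j)\|_p\le Cn^{1/p}\Big(1+\sum_{j=1}^Lb_jj^{-1-1/p}\Big)\le C(n/L)^{1/p}b_L .
\]
Also $\|\sum_{j>L'}\Lambda_m(j)\|_p\le Cn\beta_{L'}$ by the first bound in \eqref{far}. The choice $L=L'=n$ gives the first claim, and $L=[\delta n]$, $L'=[Kn]$ gives \eqref{trunc}.
\end{proof}

\subsection{Second order properties}

Our second order assumption is that all $W(j)$ are square integrable and
\begin{equation}\label{cov}
a_n^{-1}\,\E W(nx)W(ny)\to(x\vee y)^{-\alpha}\quad\text{locally uniformly in }x,y>0 .
\end{equation}
This follows from \eqref{brown}. Whenever \eqref{cov} is in force, and unless stated otherwise, we take
\begin{equation}\label{norm2}
b_n=(n^3a_n)^{1/2},\qquad \beta_n=(na_n)^{1/2},\qquad H=(3-\alpha)/2 .
\end{equation}
Then $D_2(n)\to1$, so Proposition \ref{propB} applies with $p=2$. The next statement extends the variance formula of \cite[Proposition 2]{DJLS} to \eqref{cov}.

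\begin{prop}\label{propV}
Under \eqref{cov}, $\Var S_n\sim c_\alpha b_n^2$, where
\begin{equation}\label{calpha}
c_\alpha=\int_0^\infty\!\!\int_0^\infty(x\vee y)^{-\alpha}(1-|x-y|)_+\,\dd x\,\dd y=\frac2{(\alpha-1)(2-\alpha)(3-\alpha)} .
\end{equation}
\end{prop}

\begin{proof}
We have $\E\Lambda_n(j)\Lambda_n(j')=(n-|j-j'|)_+\,\E W(j)W(j')$. Hence the variance of $b_n^{-1}\sum_{\delta n<j\le Kn}\Lambda_n(j)$ tends to the integral in \eqref{calpha} restricted to $[\delta,K]^2$. Now use \eqref{trunc}.
\end{proof}

In the next two examples $a_0=1$, $a_j=j^{-\alpha}$ for $j\ge1$, and the seed is defined for $0<u\le1$. Both seeds are centered, with covariance exactly $u\wedge v$.

\begin{Ex}[Single jump seed]\label{exJump}
Fix $\theta>0$. Let $\P(\tau\le u)=u^\theta$ on $[0,1]$, let $\varsigma$ be an independent symmetric sign, and set
\[
\gamma(u)=\theta^{-1/2}\varsigma\,\tau^{(1-\theta)/2}\ind(\tau\le u).
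\]
For $u\le v$, $\E\gamma(u)\gamma(v)=\int_0^uy^{1-\theta}y^{\theta-1}\dd y=u$. With $R=\tau^{-1/\alpha}$ we have
\begin{equation}\label{Wjump}
W(j)=\theta^{-1/2}\varsigma R^{-\alpha(1-\theta)/2}\ind(j\le R),\qquad \P(R\ge r)=r^{-\alpha\theta}\quad(r\ge1).
\end{equation}
\end{Ex}

\begin{Ex}[Sign-changing seed]\label{exSign}
Let $\tau$ be uniform on $(0,1)$ and $\gamma(u)=(1+\log(\tau/u))\ind(\tau\le u)$. The substitution $\tau=u\e^{-y}$ gives $\E\gamma(u)=0$, $\E|\gamma(u)|^r=C_ru$ for all $r>0$, and, for $u\le v$,
\[
\E\gamma(u)\gamma(v)=u\int_0^\infty(1-y)\big(1-y-\log(v/u)\big)\e^{-y}\,\dd y=u .
\]
\end{Ex}

\section{Partial sums limits of trawl processes}

Through lags of order $n$, one seed contributes roughly $nW(n)$ to $S_n$. Thus $D_p(n)$ compares the total effect of these lags with $b_n$. We distinguish two cases, both expressed through the one-dimensional distributions of the seed.

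\begin{description}
\item[Case 1:] $\E|W(0)|^p<\infty$ and $\sup_nD_p(n)<\infty$ for some $p\in(1/H,2]$.
\item[Case 2:] $D_1(n)\to0$.
\end{description}

We write $\fdd$ for convergence of finite-dimensional distributions, and $\toJ$, $\toM$ for weak convergence in $D[0,1]$ with the corresponding Skorohod topology. Put
\[
T_s(m)=\sum_{j=0}^mW_s(j),\qquad T_s(-1)=0 .
\]
The sum $S_n$ can be grouped by lags or by seeds. The second grouping is \cite[Lemma 1]{DJLS}; both follow by rearranging \eqref{defX}.

\begin{lem}[Decomposition]
With $\zeta_n(t,x)=\beta_n^{-1}\Lambda_{[nt]}(nx)$,
\begin{align}
b_n^{-1}S_{[nt]}&=\int_0^\infty\zeta_n(t,x)\,\dd x,\label{bylag}\\
S_k&=\sum_{s=1}^kT_s(k-s)+\sum_{s\le0}\big(T_s(k-s)-T_s(-s)\big).\label{byseed}
\end{align}
The terms of \eqref{byseed} are independent.
\end{lem}

The next lemma is a special case of a principle of Cremers and Kadelka \cite{CK}. We include a short proof.

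\begin{lem}\label{lemInt}
Let $I$ be a finite union of compact intervals. Let $\eta_n$ be measurable processes on $I$ with $\sup_{n,x}\|\eta_n(x)\|_r<\infty$ for some $r\in(1,2]$. If $\eta_n\fdd\eta$ and $\eta$ is stochastically continuous, then $\eta$ is $L^1$-continuous and $\int_I\eta_n\to\int_I\eta$ in law.
\end{lem}

\begin{proof}
By Fatou's lemma $\eta$ satisfies the same moment bound. Hence it is $L^1$-continuous, and we may take it measurable. Let $x_1,\dots,x_M$ be independent and uniform on $I$, independent of the processes. Applying \eqref{vbe} conditionally on $\eta_n$ gives
\[
\Big\|\int_I\eta_n-\frac{|I|}M\sum_{i=1}^M\eta_n(x_i)\Big\|_r\le CM^{1/r-1}
\]
uniformly in $n$, and the same holds for $\eta$. For fixed $M$, conditioning on the $x_i$ shows that $\sum_i\eta_n(x_i)\to\sum_i\eta(x_i)$ in law. Let $n\to\infty$ and then $M\to\infty$, using \cite[Theorem 3.2]{Bil}.
\end{proof}

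\subsection{Infinitely divisible scenario (Case 1)}

Consider the normalized sum of $n$ independent seeds,
\[
U_n(x)=\beta_n^{-1}\sum_{s=1}^nW_s(nx),\qquad x>0 .
\]
Any finite-dimensional limit $U$ of $U_n$ is infinitely divisible. Hence there is a random field $\mathcal U(s,x)$, $s\in\R$, $x>0$, with the following property. For all $x_1,\dots,x_l$, the map $s\mapsto(\mathcal U(s,x_i))_{i\le l}$ is a two-sided L\'evy process that vanishes at $s=0$ and has the law of $(U(x_i))_{i\le l}$ at $s=1$. Define
\begin{equation}\label{YU}
Y_U(t)=\lim_{\delta\to0,\,K\to\infty}\int_\delta^K\big(\mathcal U(t-x,x)-\mathcal U(-x,x)\big)\,\dd x .
\end{equation}

\begin{theo}\label{thT}
Assume Case 1. Suppose that, along some sequence of $n$, $U_n\fdd U$ with $U$ stochastically continuous. Then the limit \eqref{YU} exists in $L^p$, the process $Y_U$ has a continuous version, and along the same sequence
\[
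b_n^{-1}S_{[nt]}\toJ Y_U(t).
\]
\end{theo}

\begin{proof}
Let $\zeta(t,x)$ be the integrand in \eqref{YU}. We first show that $\zeta_n\fdd\zeta$. Fix finitely many points $(t_i,x_i)$. Let $f_n$ be the characteristic function of $(\beta_n^{-1}W(nx_i))_i$, and let $\Psi$ be the characteristic exponent of $(U(x_i))_i$. Since $f_n^n\to\e^\Psi$, we have $n(f_n-1)\to\Psi$ \cite[\S XVII.1]{Fel}. Hence $f_n^{m_n}\to\e^{c\Psi}$ whenever $m_n/n\to c\ge0$.

The variable $\zeta_n(t_i,x_i)$ is the sum of $\beta_n^{-1}W_s(nx_i)$ over $-[nx_i]<s\le[nt_i]-[nx_i]$. After division by $n$ these endpoints tend to $-x_i$ and $t_i-x_i$. They cut the integers into finitely many blocks, and different blocks contribute independently. Applying the last limit to each block gives $\zeta_n\fdd\zeta$.

Next, $\zeta(t,\cdot)$ is stochastically continuous. Indeed, $\zeta(t,x')-\zeta(t,x)$ is a sum of three independent terms. The exponent of the first is that of $U(x')-U(x)$, multiplied by a number in $[0,t]$. The exponents of the other two are those of $U(x')$ and $-U(x)$, multiplied by numbers in $[0,|x'-x|]$. All three tend to $0$ as $x'\to x$.

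By \eqref{far}, $\|\zeta_n(t,x)\|_p$ is bounded for large $n$, uniformly for $x$ in a compact subset of $(0,\infty)$. Lemma \ref{lemInt} and the Cram\'er--Wold device give $\int_I\zeta_n(t,x)\dd x\fdd\int_I\zeta(t,x)\dd x$ for each finite union $I$ of compact intervals in $(0,\infty)$. A single lag in such a set contributes $O(1/n)$ to \eqref{bylag} in $L^p$, so \eqref{trunc} yields
\[
\limsup_n\Big\|b_n^{-1}S_{[nt]}-\int_\delta^K\zeta_n(t,x)\,\dd x\Big\|_p\le C\big(\delta^{H-1/p}+K^{H-1}\big).
\]
Apply this to two pairs $(\delta,K)$ and use Fatou's lemma. It follows that the integrals in \eqref{YU} are Cauchy in $L^p$. The same bound then gives $b_n^{-1}S_{[nt]}\fdd Y_U(t)$.

Finally, fix $1<r<pH$. By Proposition \ref{propB}(ii), $\E|S_m/b_n|^p\le C(m/n)^r$ for $1\le m\le n$. By stationarity and Kolmogorov's criterion, the polygonal interpolations of $S_k/b_n$ are tight in $C[0,1]$. They differ from the step processes by at most $\max_{k\le n}|X_k|/b_n$, whose $p$th moment is $O(n/b_n^p)=o(1)$.
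\end{proof}

\begin{Ex}[L\'evy seeds]
Let $\gamma$ be a centered L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. Put $\kappa=2$ if $\sigma>0$. If $\sigma=0$, assume that $\nu(\pm z>y)\sim C_\pm y^{-\kappa}$ as $y\downarrow0$, with $\alpha<\kappa<2$ and $C_++C_->0$. Take $\beta_n=(na_n)^{1/\kappa}$, so that $H=1-(\alpha-1)/\kappa$. Assume $\int_{|z|>1}|z|^p\nu(\dd z)<\infty$ for some $p\in(1/H,\kappa)$. Splitting the jumps at size $\beta_n$ gives
\[
D_p(n)\le Cna_n\Big(\sigma^2\beta_n^{-2}+\int\varphi_p(z/\beta_n)\,\nu(\dd z)\Big)\le C .
\]
The process $U_n(x)$ has the law of $\gamma(na_{nx})/\beta_n$, which tends to a $\kappa$-stable L\'evy motion at time $x^{-\alpha}$. So $Y_U$ is a fractional Brownian motion if $\kappa=2$, and the Telecom process of \cite{KT} otherwise. These are discrete-time, functional counterparts of the dependent-increment limits for trawl processes in \cite{TT,PPSV,GM}.
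\end{Ex}

\subsection{Gaussian scenario (Case 1 with finite variance)}

Let $B_H$ be a fractional Brownian motion with $\E B_H^2(t)=t^{2H}$. We use the normalization \eqref{norm2} and write $\xi_n=W(n)/\sqrt{na_n}$.

\begin{theo}\label{thG}
Assume \eqref{cov}.
\begin{itemize}
\item[(i)] The processes $b_n^{-1}S_{[nt]}$ are $J_1$-tight. Their limit points are exactly the processes $Y_U$, where $U$ is a finite-dimensional limit point of $U_n$.
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $b_n^{-1}S_{[nt]}\toJ\sqrt{c_\alpha}\,B_H(t)$;
\item[(b)] $b_n^{-1}S_n\to\mathcal N(0,c_\alpha)$ in law;
\item[(c)] $n\,\E[\xi_n^2;|\xi_n|>\epsilon]\to0$ for every $\epsilon>0$, that is, \eqref{lind0} holds.
\end{itemize}
\item[(iii)] All limit points are Gaussian, possibly zero, if and only if $n\,\P(|\xi_n|>\epsilon)\to0$ for every $\epsilon>0$.
\item[(iv)] $b_n^{-1}S_n\to0$ in probability if and only if $n\,\E(\xi_n^2\wedge1)\to0$.
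\end{itemize}
\end{theo}

\begin{proof}
(i) By \eqref{cov}, $\E U_n(x)U_n(y)\to(x\vee y)^{-\alpha}$, and so $\E(U_n(x)-U_n(y))^2\to|x^{-\alpha}-y^{-\alpha}|$. Every sequence has a subsequence along which $U_n$ converges at rational points. By the last relation the limit extends to an $L^2$-continuous process $U$, and $U_n\fdd U$ at all points. For the same reason every limit point $U$ is $L^2$-continuous. Now apply Theorem \ref{thT} with $p=2$.

\smallskip
\emph{Sufficiency in (ii)--(iv).} Note that $W(nx)/\beta_n=\xi_{nx}\beta_{nx}/\beta_n$ and $\beta_{nx}/\beta_n\to x^{H-1}$. Under (c), Lindeberg's theorem shows that $U_n$ tends to the centered Gaussian process with covariance $(x\vee y)^{-\alpha}$. Then $Y_U$ is centered Gaussian, and
\[
\E(Y_U(t)-Y_U(s))^2=\iint(x\vee y)^{-\alpha}(|t-s|-|x-y|)_+\,\dd x\,\dd y=c_\alpha|t-s|^{2H}.
\]
Thus (c) implies (a), and (a) clearly implies (b).

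Under the condition in (iii), the finite-dimensional distributions of every limit point $U$ have zero L\'evy measure. Hence $U$ and $Y_U$ are Gaussian. Under the condition in (iv),
\[
n\,\E[|\xi_n|;|\xi_n|>1]\le(n\E\xi_n^2)^{1/2}\big(n\P(|\xi_n|>1)\big)^{1/2}\to0 .
\]
So $D_1(n)\to0$. Lemma \ref{lemPhi} gives $U=0$, and therefore $Y_U=0$.

\smallskip
\emph{Necessity, first step.} Each term of \eqref{byseed} with $k=n$ is a sum of $W_s(j)$ over at most $n$ consecutive lags. Since $\|W(j)\|_2\le Ca_j^{1/2}$ and $\alpha<2$, its $L^2$-norm is at most $Cna_n^{1/2}=Cb_n/\sqrt n$. Merge the terms with $s\le-N_n$ into one, with $N_n$ so large that its variance is $o(b_n^2)$. Then $S_n/b_n$ is the row sum of a finite array $(\eta_{ni})$ of independent centered variables. We have $\max_i\E\eta_{ni}^2\to0$ and, by Proposition \ref{propV}, $\sum_i\E\eta_{ni}^2\to c_\alpha$.

We use two classical facts about such arrays \cite[Theorems 5.12 and 5.15]{Kal}. First, convergence to $\mathcal N(0,c_\alpha)$ implies Lindeberg's condition. Second, convergence to a normal law of variance $v\ge0$ implies that $\sum_i\P(|\eta_{ni}|>\epsilon)\to0$ for all $\epsilon>0$ and $\sum_i\Var(\eta_{ni}\ind(|\eta_{ni}|\le1))\to v$. For (iii) we apply the second fact along subsequences. For (iv) we apply it with $v=0$. There centering gives $(\E[\eta_{ni};|\eta_{ni}|\le1])^2\le\E\eta_{ni}^2\,\P(|\eta_{ni}|>1)$, so that $\sum_i\E(\eta_{ni}^2\wedge1)\to0$.

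Keeping only the terms $1\le s\le n$, we obtain
\begin{equation}\label{psiT}
\sum_{m=0}^{n-1}\E\,\psi\big(\lambda T(m)/b_n\big)\to0\qquad\text{for every }\lambda>0 .
\end{equation}
Here $\psi(z)=z^2\ind(|z|>1)$ in (ii), $\psi(z)=\ind(|z|>1)$ in (iii), and $\psi(z)=z^2\wedge1$ in (iv).

\smallskip
\emph{Necessity, second step.} It remains to show that \eqref{psiT} implies $n\E\psi(\lambda\xi_n)\to0$ for every $\lambda>0$. Each $\psi$ is even, nondecreasing on $[0,\infty)$, and bounded by $z^2$. Hence
\begin{equation}\label{psi3}
\psi(z_1+z_2+z_3)\le\psi(3z_1)+\psi(3z_2)+9z_3^2 .
\end{equation}
Fix $0<\delta<1/2$ and put $L=[\delta n]$. For $n\le m<n+L$ write
\[
W(n)=\frac{T(m+L)}L-\frac{T(m)}L+e_m,\qquad e_m=\frac1L\sum_{j=m+1}^{m+L}\big(W(n)-W(j)\big).
\]
By \eqref{cov}, uniformly in $m$,
\[
\E e_m^2\le a_n\big(1-(1+2\delta)^{-\alpha}+o(1)\big)\le a_n(4\delta+o(1)).
\]
Since $L\beta_n\sim\delta2^{-H}b_{2n}$, there is $\lambda'$ such that $3\lambda/(L\beta_n)\le\lambda'/b_{2n}$ for large $n$. Apply \eqref{psi3}, average over the $L$ values of $m$, and use $\beta_n^2=na_n$. This gives
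\[
n\,\E\psi(\lambda\xi_n)\le\frac nL\sum_{m=n}^{n+2L-1}\E\psi\big(\lambda'T(m)/b_{2n}\big)+36\lambda^2\delta+o(1).
\]
The sum tends to $0$ by \eqref{psiT} with $2n$ in place of $n$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{Rem}\label{remMom}
Let $a_j\sim c_0j^{-\alpha}$ and let $\gamma$ be centered. By Markov's inequality, (c) holds as soon as, for some $r>2$,
\begin{equation}\label{lyap}
\E|\gamma(u)|^r=o\big(u^{1+(r-2)(\alpha-1)/(2\alpha)}\big),\qquad u\to0 .
\end{equation}
Theorem 1(i) of \cite{DJLS} requires the bound $O(u^{1+(r-2)/2})$, and $(\alpha-1)/(2\alpha)<1/4$. The next example shows that $o$ cannot be replaced by $O$ in \eqref{lyap}.
\end{Rem}

\begin{Ex}[A limit that is neither Gaussian nor stable]\label{exCrit}
Take the seed of Example \ref{exJump}. If $\theta<1/\alpha$, then $|\xi_n|\le Cn^{(\alpha\theta-1)/2}\to0$ by \eqref{Wjump}. So (c) holds, and a seed with a single jump produces a fractional Brownian limit.

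If $\theta=1/\alpha$, then $W(j)/\beta_n=\sqrt\alpha\,\varsigma(R/n)^{H-1}\ind(j\le R)$, and $n\P(R/n\in\dd r)=r^{-2}\dd r$ for $r\ge1/n$. Hence $U_n\fdd U$, where
\[
\log\E\,\e^{\ii\sum_i\lambda_iU(x_i)}=\int_0^\infty\Big(\cos\Big(\sqrt\alpha\,r^{H-1}\sum_i\lambda_i\ind(x_i\le r)\Big)-1\Big)\frac{\dd r}{r^2}.
\]
Theorem \ref{thT} gives $n^{-H}S_{[nt]}\toJ Y(t)$, where
\[
Y(t)=\sqrt\alpha\int z\,r^{H-1}\,\big|(0,t]\cap(s,s+r]\big|\ \widetilde N(\dd s,\dd r,\dd z).
\]
Here $\widetilde N$ is a compensated Poisson measure on $\R\times(0,\infty)\times\{-1,1\}$ with intensity $\dd s\,r^{-2}\dd r\,\frac12(\delta_{-1}+\delta_1)(\dd z)$.

The process $Y$ is $H$-self-similar with stationary increments. Since $\alpha\int_x^\infty r^{2H-4}\dd r=x^{-\alpha}$, it has exactly the covariance of $\sqrt{c_\alpha}B_H$. The integrand is bounded by $t^H$, so the L\'evy measure of $Y(t)$ is nonzero and has bounded support. Thus $Y(t)$ has all exponential moments, and it is neither Gaussian nor stable. For this seed $\E|\gamma(u)|^r$ is a constant times the power of $u$ in \eqref{lyap}. Self-similar Poisson integrals themselves are classical, see \cite{Sur}.
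\end{Ex}

\subsection{Stable scenario (Case 2)}

Put $Q(m)=\sum_{j>m}|W(j)|$ and $Q=Q(-1)$. When $\E Q<\infty$, put $Z=\sum_{j\ge0}W(j)$; then $\E Z=0$. Comparing $S_n$ with a sum of independent copies of $Z$ is the idea of \cite[Theorem 2]{DJLS}. Part (i) below does not need $Z$ to exist.

\begin{theo}\label{thS}
Assume Case 2.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{reduce}
\max_{m\le n}\E\Big|S_m-\sum_{s=1}^mT_s(n)\Big|=o(b_n).
\end{equation}
The finite-dimensional distributions of $b_n^{-1}S_{[nt]}$ converge if and only if $b_n^{-1}\sum_{s=1}^nT_s(n)$ converges in law. The limit is then zero or a strictly $1/H$-stable L\'evy process.
\item[(ii)] Suppose also that $H=1/\kappa$ with $1<\kappa<2$, and that for some $p\in[1,2]$
\begin{equation}\label{Qtail}
\E Q^p<\infty,\qquad n\,\E Q(n)^p=o(b_n^p).
\end{equation}
Then a nonzero limit exists if and only if
\begin{equation}\label{doa}
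n\,\P(Z>b_n)\to c_+,\qquad n\,\P(Z<-b_n)\to c_-,\qquad 0<c_++c_-<\infty .
\end{equation}
The limit is the centered $\kappa$-stable L\'evy process $L_\kappa$ whose L\'evy measure gives masses $c_+y^{-\kappa}$ and $c_-y^{-\kappa}$ to $(y,\infty)$ and $(-\infty,-y)$.
\end{itemize}
\end{theo}

\begin{proof}
(i) The difference $\Lambda_m(j)-\sum_{s=1}^mW_s(j)$ is a sum of at most $2j$ independent terms $\pm W_s(j)$. By Lemma \ref{lemPhi} its $L^1$-norm is at most $\beta_j(\sqrt{2D_1(j)}+8D_1(j))=o(\beta_j)$, uniformly in $m$. Since $\sum_{j=1}^n\beta_j\sim b_n/H$, the lags $j\le n$ contribute $o(b_n)$ to \eqref{reduce}. By \eqref{far}, the lags $j>n$ contribute $m\cdot o(\beta_n)=o(b_n)$. This proves \eqref{reduce}.

For an array with i.i.d.\ rows, convergence of the row sums is equivalent to finite-dimensional convergence of the partial sums process, and the limit $L$ is a L\'evy process. Since $b_{nt}/b_n\to t^H$, the variable $L(t)$ has the law of $t^HL(1)$.

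(ii) By \eqref{vbe} and \eqref{Qtail}, $\E|\sum_{s\le n}(Z_s-T_s(n))|^p=o(b_n^p)$. So the condition in (i) is the convergence of $b_n^{-1}\sum_{s\le n}Z_s$. The classical description of domains of attraction \cite[\S XVII.5]{Fel} gives \eqref{doa} and the form of the limit.
\end{proof}

We turn to functional convergence. Write $[x,y]$ for the segment with endpoints $x,y$ in either order, and let
\[
\omega=\sup_{-1\le i<j<l}\dist\big(T(j),[T(i),T(l)]\big).
\]
This measures how far the cumulative response of one seed is from being monotone. With $Q_\pm=\sum_jW(j)^\pm$ we have
\begin{equation}\label{omegaQ}
\omega\le Q_+\wedge Q_-\le Q,
\end{equation}
because a positive distance requires two increments of opposite signs.

We need a maximal inequality. It is the usual chaining bound for monotone processes, cf.\ \cite[\S2.11]{vdVW}.

\begin{lem}\label{lemMax}
Let $(F_s(k))_{0\le k\le n}$ be independent integrable random sequences with $F_s(0)=0$ and total variations $v_s$. For $1\le r\le2$,
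\[
\E\max_{k\le n}\Big|\sum_s\big(F_s(k)-\E F_s(k)\big)\Big|\le C\Big(\sum_s\E v_s^r\Big)^{1/r},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that there are finitely many $s$. By symmetrization, the left side is at most $2\E\max_k|\sum_s\varsigma_sF_s(k)|$, with independent symmetric signs $\varsigma_s$. Condition on the $F_s$. Let $v_s(k)$ be the variation of $F_s$ up to time $k$, and put $G(k)=\sum_sv_sv_s(k)$ and $\sigma^2=\sum_sv_s^2$. Then $0\le G\le\sigma^2$ and
\[
d(k,l)^2:=\sum_s(F_s(k)-F_s(l))^2\le|G(k)-G(l)| .
\]
So $\{0,\dots,n\}$ is covered by at most $1+\sigma^2/y^2$ sets of $d$-diameter at most $y$. The signed sum is sub-Gaussian with respect to $d$. Dudley's inequality \cite[Corollary 2.2.8]{vdVW} bounds its expected maximum by $C\int_0^\sigma\sqrt{\log(1+\sigma^2/y^2)}\,\dd y=C'\sigma$. Finally, $\E\sigma\le(\sum_s\E v_s^r)^{1/r}$.
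\end{proof}

\begin{theo}\label{thM}
Let $b\in\RV(1/\kappa)$ with $1<\kappa<2$. Assume \eqref{Qtail} and $\sup_nn\,\P(Q>b_n)<\infty$. Suppose that $b_n^{-1}S_{[nt]}\fdd L(t)$ for a L\'evy process $L$. Then $b_n^{-1}S_{[nt]}\toM L(t)$ if and only if
\begin{equation}\label{mono}
n\,\P(\omega>\epsilon b_n)\to0\qquad\text{for every }\epsilon>0 .
\end{equation}
\end{theo}

\begin{proof}
Put $x_n(t)=S_{[nt]}/b_n$, and let
\[
w(x,\delta)=\sup\big\{\dist(x(t),[x(t_1),x(t_2)]):\ 0\le t_1<t<t_2\le1,\ t_2-t_1\le\delta\big\}.
\]
We use the following criterion (\cite{Sko}, \cite[\S12.12]{Whi}). Convergence in $M_1$ implies
\begin{equation}\label{wcond}
\lim_{\delta\to0}\limsup_n\P(w(x_n,\delta)>\eta)=0\qquad\text{for every }\eta>0 .
\end{equation}
Conversely, finite-dimensional convergence to $L$ and \eqref{wcond} imply $M_1$-convergence, provided $\sup_t|x_n(t)|$ is tight and the ordinary oscillations of $x_n$ on $[0,\delta]$ and $[1-\delta,1]$ also satisfy \eqref{wcond}.

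\smallskip
\emph{Step 1: long lags and the past.} By \eqref{Qtail} and regular variation, $n\E Q(\delta n)^p=o(b_n^p)$ for each fixed $\delta>0$. Hence there are integers $m=m_n=o(n)$ with
\begin{equation}\label{mn}
n\,\E Q(m)^p=o(b_n^p).
\end{equation}
For $1\le s\le n$ put $F_s(k)=T_s((k-s)\wedge m)\ind(k\ge s)$. By \eqref{byseed}, $S_k-\sum_{s=1}^nF_s(k)$ is a sum of independent centered sequences in $k=0,\dots,n$. The sequence with index $s\ge1$ has variation at most $Q_s(m)$. The sequence with index $s=-i\le0$ has variation $v_i=\sum_{j=i+1}^{i+n}|W_{-i}(j)|$.

For $i\ge n$ in a fixed residue class modulo $n$, the windows $(i,i+n]$ are disjoint subsets of $(n,\infty)$. Since $p\ge1$,
\[
\sum_{i\ge0}\E v_i^p\le\sum_{i<n}\E Q(i)^p+n\,\E Q(n)^p=o(b_n^p),
\]
by \eqref{Qtail} and Karamata's theorem. Lemma \ref{lemMax} with $r=p$ now gives
\[
\E\max_{k\le n}\Big|S_k-\sum_{s=1}^nF_s(k)\Big|=o(b_n).
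\]

\emph{Step 2: small seeds.} Fix $\epsilon>0$, and call $s\in\{1,\dots,n\}$ \emph{large} if $Q_s>\epsilon b_n$. The tail of $Q$ is bounded by a constant times the reciprocal of an asymptotic inverse of $b$, which varies regularly with index $-\kappa$. Hence
\begin{equation}\label{Qbounds}
\begin{gathered}
n\P(Q>\epsilon b_n)\le C_\epsilon,\qquad n\E[Q;Q>\epsilon b_n]\le C_\epsilon b_n,\\
\limsup_nnb_n^{-2}\,\E[Q^2;Q\le\epsilon b_n]\le C\epsilon^{2-\kappa}.
\end{gathered}
\end{equation}
Let $J_k=\sum_{s\text{ large}}F_s(k)$ and $d_k=\E J_k$. Apply Lemma \ref{lemMax} with $r=2$ to the sequences $F_s\ind(Q_s\le\epsilon b_n)$. Since $\E F_s(k)=0$, this and Step 1 give
\begin{equation}\label{Jdr}
S_k=J_k-d_k+r_k,\qquad\limsup_nb_n^{-1}\E\max_{k\le n}|r_k|\le C\epsilon^{1-\kappa/2}.
\end{equation}
Moreover, by \eqref{Qbounds},
\[
|d_k-d_{k-1}|\le\sum_{j\le m}\E[|W(j)|;Q>\epsilon b_n]\le C_\epsilon b_n/n,\qquad\E\max_{k\le n}|J_k|\le C_\epsilon b_n .
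\]
In particular $\sup_t|x_n(t)|$ is tight.

\smallskip
\emph{Step 3: large seeds.} Let $A$ be the event that the large indices are more than $2\delta n$ away from each other and from $0$ and $n$. By independence and \eqref{Qbounds}, $\limsup_n\P(A^c)\le C_\epsilon\delta$. Take $n$ so large that $m+1\le\delta n$.

The sequence $F_s$ moves only at the times $s,\dots,s+m$. On $A$, therefore, a time window of length $\delta$ sees the movement of at most one large seed, and the whole movement of each large seed fits into such a window. So on $A$ we have $w(J_{[n\cdot]},\delta)=\max_{s\text{ large}}\omega_s^{(m)}$, where $\omega_s^{(m)}$ is defined like $\omega_s$ for the stopped sequence $T_s(\cdot\wedge m)$, and an empty maximum is $0$.

We have $|\omega_s-\omega_s^{(m)}|\le2Q_s(m)$, and $\omega_s\le\epsilon b_n$ when $s$ is not large. Also
\[
|w(x+y,\delta)-w(x,\delta)|\le\sup_{|t-t'|\le\delta}|y(t)-y(t')| .
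\]
Hence, on $A$,
\begin{equation}\label{wmax}
\Big|w(x_n,\delta)-\max_{1\le s\le n}\frac{\omega_s}{b_n}\Big|\le\epsilon+C_\epsilon\Big(\delta+\frac1n\Big)+\frac2{b_n}\Big(\max_{k\le n}|r_k|+\max_{1\le s\le n}Q_s(m)\Big).
\end{equation}
On $A$ the process $J_{[n\cdot]}$ is constant on $[0,\delta]$ and on $[1-\delta,1]$. So the right side of \eqref{wmax} also bounds the oscillations of $x_n$ on these two intervals.

By \eqref{mn}, $\max_sQ_s(m)/b_n\to0$ in probability. Let $n\to\infty$, then $\delta\to0$, then $\epsilon\to0$, and use \eqref{Jdr}. It follows that the two endpoint conditions always hold, and that \eqref{wcond} holds if and only if $\max_{1\le s\le n}\omega_s/b_n\to0$ in probability. The $\omega_s$ are i.i.d., so this is \eqref{mono}.
\end{proof}

\begin{Rem}
If $\gamma\ge0$ and $\sum_j\E\gamma(a_j)<\infty$, then $Q_-$ is bounded, and \eqref{mono} holds by \eqref{omegaQ}.
\end{Rem}

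The last theorem turns these criteria into statements about jump seeds.

\begin{theo}\label{thJ}
Assume that for some $1\le p<\alpha<q\le2$,
\begin{equation}\label{pq}
\E|W(j)|^p+\E|W(j)|^q\le Ca_j,\qquad j\ge0 .
\end{equation}
Choose $b\in\RV(1/\alpha)$ with $na_{b_n}\to1$.
\begin{itemize}
\item[(i)] The processes $b_n^{-1}S_{[nt]}$ have a nonzero finite-dimensional limit if and only if \eqref{doa} holds. The limit is $L_\alpha$.
\item[(ii)] In that case the convergence holds in $M_1$ if and only if \eqref{mono} holds. It never holds in $J_1$.
\item[(iii)] Suppose that, for a L\'evy process $\Gamma$ with L\'evy measure $\nu\ne0$,
\begin{equation}\label{super}
\eta_n(x):=\sum_{s=1}^nW_s(b_nx)\fdd\Gamma(x^{-\alpha}),\qquad x>0 .
\end{equation}
Then $b_n^{-1}S_{[nt]}\toM L_\alpha(t)$, with $c_\pm=\int(z^\pm)^\alpha\,\nu(\dd z)$.
\end{itemize}
\end{theo}

\begin{proof}
(i), (ii) Since $\alpha/q<1<\alpha/p$, Minkowski's inequality and Karamata's theorem give
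\begin{equation}\label{Qpq}
\|Q(m)\|_p\le Cma_m^{1/p},\qquad\|Q-Q(m)\|_q\le Cma_m^{1/q},\qquad m\ge1 .
\end{equation}
Hence $\E Q^p<\infty$ and $\P(Q>2m)\le Ca_m$, so $n\P(Q>b_n)$ is bounded. Since $\varphi_1(z)\le|z|^p$, both $D_1(n)$ and $n\E Q(n)^p/b_n^p$ are at most $Cn^{1+p}a_n/b_n^p$. This sequence varies regularly with index $(1-1/\alpha)(p-\alpha)<0$. So Theorems \ref{thS} and \ref{thM} apply with $\kappa=\alpha$.

For $J_1$ we argue as in \cite{RvdB}. By \eqref{vbe}, $\E|X_0|^q<\infty$. The largest jump $\max_{k\le n}|X_k|/b_n$ therefore has $q$th moment $O(n/b_n^q)=o(1)$. A $J_1$-limit would be continuous, and $L_\alpha$ is not.

\smallskip
(iii) We verify \eqref{doa} and then \eqref{mono}. For $r\in\{p,q\}$, inequality \eqref{vbe} gives $\E|\eta_n(x)|^r\le Cna_{b_nx}$. Hence $\E\Gamma(u)=0$ and $\E|\Gamma(u)|^r\le Cu$. Letting $u\to0$, we find that $\int|z|^r\nu(\dd z)<\infty$ and that the exponent of $\Gamma$ satisfies $|\Psi(\lambda)|\le C(|\lambda|^p\wedge|\lambda|^q)$. Since $p<2$, there is no Gaussian part, and $\Psi(\lambda)=\int(\e^{\ii\lambda z}-1-\ii\lambda z)\nu(\dd z)$.

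We have $b_n^{-1}\sum_{s=1}^nZ_s=\int_0^\infty\eta_n(x)\dd x$. By Minkowski's inequality and Karamata's theorem,
\[
\limsup_n\Big\|\int_0^\delta\eta_n\Big\|_q\le C\delta^{1-\alpha/q},\qquad\limsup_n\Big\|\int_K^\infty\eta_n\Big\|_p\le CK^{1-\alpha/p}.
\]
By Lemma \ref{lemInt} with $r=q$, $\int_\delta^K\eta_n$ tends in law to
\[
\int_\delta^K\Gamma(x^{-\alpha})\,\dd x=\int_0^\infty\big((u^{-1/\alpha}\wedge K)-\delta\big)_+\,\dd\Gamma(u).
\]
Let $\delta\to0$ and $K\to\infty$. The function $u^{-p/\alpha}\wedge u^{-q/\alpha}$ is integrable, so by dominated convergence the exponent of this variable tends to
\[
\int_0^\infty\Psi(\lambda u^{-1/\alpha})\,\dd u=\int\!\!\int_0^\infty(\e^{\ii\lambda zy}-1-\ii\lambda zy)\,\alpha y^{-1-\alpha}\,\dd y\,\nu(\dd z).
\]
This is the exponent of $L_\alpha(1)$ with the stated $c_\pm$. Thus $b_n^{-1}\sum_{s\le n}Z_s\to L_\alpha(1)$ in law, which gives \eqref{doa}.

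To prove \eqref{mono}, fix $\epsilon,\delta,K,M>0$ with $\delta<K$, and put $h=\epsilon/K$. Define
\[
E_n=\int_{(0,\infty)\setminus[\delta,K]}|W(b_nx)|\,\dd x+\int_\delta^K|W(b_nx)|\,\ind(|W(b_nx)|>M)\,\dd x,
\]
and let $\ell_\pm$ be the Lebesgue measure of $\{x\in[\delta,K]:\pm W(b_nx)\ge h\}$. Then $Q_\pm/b_n\le E_n+\epsilon+M\ell_\pm$. By \eqref{omegaQ} and Markov's inequality,
\begin{equation}\label{last}
n\P(\omega>3\epsilon b_n)\le n\P(E_n>\epsilon)+\frac{M^2}{\epsilon^2}\int_\delta^K\!\!\int_\delta^Kn\P\big(W(b_nx)\ge h,\ W(b_ny)\le-h\big)\,\dd x\,\dd y .
\end{equation}
The L\'evy measure of $(\Gamma(u),\Gamma(v))$ is carried by the diagonal and the coordinate axes. By \eqref{super} and the convergence criterion for i.i.d.\ arrays \cite[Chapter 15]{Kal}, the integrand in \eqref{last} tends to $0$. It is bounded by \eqref{pq}, so the double integral tends to $0$. Finally, \eqref{Qpq} and \eqref{pq} give
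\[
\limsup_nn\P(E_n>\epsilon)\le C_\epsilon\big(\delta^{q-\alpha}+K^{p-\alpha}+C_{\delta,K}M^{1-q}\big).
\]
Let $M\to\infty$, and then $\delta\to0$ and $K\to\infty$. This proves \eqref{mono}.
\end{proof}

\begin{Ex}[Integer-valued and counting seeds]
Let $\gamma$ be square integrable and integer-valued, with $\E\gamma(u)^2=O(u)$. Since $|\gamma|\le\gamma^2$, condition \eqref{pq} holds with $p=1$ and $q=2$. So parts (i) and (ii) of Theorem \ref{thJ} apply to every such seed. If \eqref{cov} also holds, then $n\E|\xi_n|=O(\sqrt{na_n})\to0$ under the normalization \eqref{norm2}. Theorem \ref{thG}(iv) then shows that $S_n/\sqrt{\Var S_n}\to0$ in probability.

Now let $\gamma$ be a square integrable counting process with jump times $\tau_1<\tau_2<\cdots$, and assume
\[
\P(\tau_1\le u)\sim u,\qquad\P(\tau_2\le u)=o(u),\qquad\E\gamma(u)^2=O(u),\qquad u\to0 .
\]
These conditions are weaker than those of \cite[Theorem 2]{DJLS}. By the Cauchy--Schwarz inequality $\E\gamma(u)\sim u$. With probability tending to one, none of $n$ independent seeds jumps twice before time $C/n$. Their first jump times, multiplied by $n$, tend to a standard Poisson process. Since $na_{b_nx}\to x^{-\alpha}$, condition \eqref{super} holds with $\Gamma$ a compensated Poisson process. For $a_j\sim c_0j^{-\alpha}$ we conclude that
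\[
(c_0n)^{-1/\alpha}S_{[nt]}\toM L_\alpha(t),\qquad c_+=1,\quad c_-=0,
\]
whatever the dependence between the jump times, and that $J_1$-convergence fails.

The difference of two independent seeds of this kind also satisfies \eqref{pq} and \eqref{super}. Its partial sums therefore converge in $M_1$, where \cite[Corollary 1]{DJLS} gives only the weaker $S$-topology.
\end{Ex}

\begin{Ex}[Other stable indices]\label{exIdx}
Take the seed of Example \ref{exJump} with $\theta>1/\alpha$. Put $d=(2-\alpha+\alpha\theta)/2$, $\kappa=\alpha\theta/d$ and $b_n=n^{1/\kappa}$. As $\theta$ varies, $\kappa$ ranges over $(2/(3-\alpha),2)$. By \eqref{Wjump}, $Z$ is symmetric, $\omega=0$, and $Q=|Z|\sim\theta^{-1/2}R^d$ as $R\to\infty$. Hence \eqref{doa} holds.

Also $\E|W(n)|=Cn^{d-1-\alpha\theta}$. So $D_1(n)$ and $n\E Q(n)/b_n$ are both $O(n^{(1-\alpha\theta)(1-1/\kappa)})=o(1)$. By Theorems \ref{thS} and \ref{thM}, $n^{-1/\kappa}S_{[nt]}$ tends in $M_1$ to a symmetric $\kappa$-stable L\'evy process. Thus \eqref{brown} alone does not determine the stable index, and some further hypothesis, such as \eqref{pq}, is needed to single out $\kappa=\alpha$.
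\end{Ex}

\begin{Ex}[Failure of $M_1$-convergence]\label{exFail}
The seed of Example \ref{exSign} satisfies \eqref{pq}, and $b_n=n^{1/\alpha}$. With $R=\tau^{-1/\alpha}$ we have $W(j)=(1+\alpha\log(j/R))\ind(j\le R)$ for $j\ge1$. As $R\to\infty$,
\[
T(Rx)/R\to x(1-\alpha+\alpha\log x)\quad\text{uniformly on }[0,1].
\]
This function decreases from $0$ to $-\alpha\e^{-1/\alpha}$ and then increases to $1-\alpha$. Hence $Z\sim-(\alpha-1)R$ and $\omega\sim(\alpha\e^{-1/\alpha}-\alpha+1)R$, the last constant being positive. Since $\P(R>r)=r^{-\alpha}$, condition \eqref{doa} holds with $c_+=0$ and $c_-=(\alpha-1)^\alpha$, while \eqref{mono} fails. The partial sums have an $\alpha$-stable L\'evy limit in the sense of finite-dimensional distributions, but they do not converge in $M_1$.
\end{Ex}

\end{document}
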